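\documentclass{amsart}
\allowdisplaybreaks[4]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ah}{\mathbf{a}_{\rm hom}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\del}{\delta}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\tr}{\operatorname{tr}}
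\newcommand{\var}{\operatorname{var}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Optimal Convergence]{Optimal Convergence to the Homogenized Limit of Parabolic Equations with Coefficients Mixing in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study discrete parabolic equations in divergence form whose coefficients are random in space and time. Conlon and Fahim showed for two particular environments that the averaged solution and the averaged Green's function approach their homogenized limits at rate $\ve^\al$, for some small $\al>0$. Here the optimal rate is found, assuming only that the maximal correlation $\rho(t)$ between the past and the future of the environment tends to zero. For reversible environments every $\al<2$ is admissible, however slowly $\rho$ decays, and $\al=2$ is admissible if $\int^\infty\rho(t)\,dt/t<\infty$. If $\rho(t)=O(t^{-\beta})$, the averaged Green's function has a point-wise expansion up to order $2+2\beta$. Examples show that the integral condition and this order are sharp. No Markov property, spatial mixing, smoothness or small contrast is required.
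\end{abstract}

\maketitle

\section{Introduction.}

Let $(\Om,\cF,P)$ be a probability space, with expectation $\langle\cdot\rangle$, which carries a jointly measurable group of measure preserving maps $\tau_{x,t}$, $(x,t)\in\Z^d\times\R$, where $d\ge1$. We are given a measurable function $\ba$ on $\Om$, with values in the real symmetric $d\times d$ matrices, such that
\be\label{A1}
\la I_d\le\ba(\om)\le\La I_d,\qquad \la>0,
\ee
and we write $\ba(x,t)$ for $\ba(\tau_{x,t}\om)$. Our subject is the initial value problem
\be\label{B1}
\frac{\pa u}{\pa t}=-\na^*\ba(x,t)\na u,\qquad u(x,0)=h(x),\qquad x\in\Z^d,\ t\ge0 .
\ee
Here $\na_ju(x)=u(x+\mathbf e_j)-u(x)$, and $\na^*$ is the adjoint of $\na$. A change of the time unit makes $\La=1$, and we assume this in \S\S2--4.

Let $G(x,t,\om)$ be the solution of (\ref{B1}) with $h$ the Kronecker delta, and put $G_\ba=\langle G\rangle$. For $f\in C_0^\infty(\R^d)$ and $0<\ve\le1$, let $u_\ve$ be the solution with $h(x)=f(\ve x)$. In an ergodic environment $u_\ve(x/\ve,t/\ve^2)$ converges \cite{loy} to the solution of
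\[
\pa_tu_{\rm hom}=\operatorname{div}(\ah\operatorname{grad}u_{\rm hom}),\qquad u_{\rm hom}(\cdot,0)=f,
\]
where $\ah$ is a constant symmetric matrix. We denote the Green's function of this equation by $G_{\ah}$. Conlon and Fahim \cite{cf1} proved the estimates
\be\label{C1}
\sup_{x\in\ve\Z^d,\ t>0}\big|\langle u_\ve(x/\ve,t/\ve^2)\rangle-u_{\rm hom}(x,t)\big|\le C\ve^\al,
\ee
\be\label{D1}
\big|\na^kG_\ba(x,t)-\na^kG_{\ah}(x,t)\big|\le Ct^{-(k+\al)/2}\,\Gamma_\ga(x,t),\qquad x\in\Z^d,\ t\ge1,
\ee
for $k=0,1,2$ and some small $\al>0$ depending on $d,\La/\la$, where
\[
\Gamma_\ga(x,t)=t^{-d/2}\exp\big[-\ga\min\{|x|,\,|x|^2/t\}\big].
\]
Their Theorems 1.2 and 1.3 treat two environments. In one, $\ba$ is a $C^1$ function of the stationary Langevin process of a massive field theory. In the other, time is discrete and the coefficients are i.i.d. Massless fields were added in \cite{cf2}, again with small $\al$.

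The quantitative theory has since been developed by Armstrong, Bordas and Mourrat \cite{abm}, who obtain an algebraic rate under finite range of dependence in space and time. The closest results to ours are those of Geng and Xu \cite{gx} and of Pan, Wang and Xu \cite{pwx}. They consider systems in $\R^d$, $d\ge2$, under a space-time spectral gap inequality, and obtain the rate $\ve$ in all moments, with a logarithmic loss when $d=2$. In \cite{pwx} this is done point-wise for Green's functions, under a local H\"older condition. For the averaged Green's function this corresponds to $\al=1$. Without mixing, bounds on its first two differences and local limit theorems are known, but with no rate \cite{dd,dks}. For Markov environments with a spectral gap, perturbation methods are available; see \cite{abf,fhl}. For elliptic equations, the extra regularity produced by averaging was discovered by Bourgain \cite{bo}; see \cite{bhl,cd} for recent work.

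In this paper the only hypothesis on the environment is mixing in time. For an interval $I$ let $\cF_I$ be the $\sigma$-field generated by the null sets and by $\ba(x,s)$, $x\in\Z^d$, $s\in I$. The maximal correlation coefficient is
\[
\rho(t)=\sup\big\{|\operatorname{corr}(F_1,F_2)|:\ F_1\in L^2(\cF_{(-\infty,0]}),\ F_2\in L^2(\cF_{[t,\infty)})\big\}.
\]
We call the environment \emph{reversible} if $\ba(x,-t)$ and $\ba(x,t)$ have the same law as random fields. Throughout, $\ga,C_0,c_0,\mu$ are positive constants depending only on $d$ and $\La/\la$. The constants $C,c$ may also depend on $\La$, $\rho(\cdot)$, $f$ and fixed parameters such as $k,\al,n,p$.

\begin{theorem}\label{T1}
Assume $\rho(t)\ra0$ as $t\ra\infty$. Let $k\ge0$ be an integer. Let $0<\al\le2$ if the environment is reversible, and $0<\al\le1$ otherwise. If
\be\label{E1}
\int_1^\infty t^{(k+\al)/2-2}\rho(t)\,dt<\infty,
\ee
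then (\ref{D1}) holds. If (\ref{E1}) holds with $k=0$, then (\ref{C1}) holds.
\end{theorem}

Condition (\ref{E1}) is automatic when $k+\al<2$. Thus in a reversible environment \emph{qualitative} mixing already gives every rate below $\ve^2$. The rate $\ve^2$ holds under the Dini condition $\int_1^\infty\rho(t)\,dt/t<\infty$. It cannot be improved even for $\ba=I_d$.

\begin{remark}
If the space translations are mixing, then $\rho(t)\ra0$ is equivalent to Rosenblatt's strong mixing in time. Indeed $\rho$ dominates the strong mixing coefficient and is at most $2\pi$ times it. The argument is Bradley's \cite{br}. Given bounded $F_1,F_2$ with correlation $r>0$, normalized sums of many distant translates are nearly a Gaussian pair with correlation $r$. The indicators that these two sums are positive then have covariance close to $(\arcsin r)/2\pi$.
\end{remark}

We deduce Theorem \ref{T1} from an expansion of $G_\ba$. With $s$ running over $1,2,4,\dots$, define
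\be\label{F1}
\begin{gathered}
K(t)=\prod_{s\le t}\big(1+3\rho(s)\big),\qquad \vt(t)=\frac{\rho(t)K(t)}{t},\\
\cE_n(t)=t^{-(n+1)/2}+\sum_{s}\vt(s)\min\big\{(s/t)^{n/2},\,(s/t)^{(n+1)/2}\big\}.
\end{gathered}
\ee
If $\rho(t)\ra0$ then $K(t)=t^{o(1)}$, and $K$ is bounded under the Dini condition. For polynomials $H_0=1,H_1,\dots,H_n$ we set
\be\label{G1}
G^{(n)}(x,t)=G_{\ah}(x,t)\sum_{j=0}^nt^{-j/2}H_j(x/\sqrt t).
\ee

\begin{theorem}\label{T2}
Assume $\rho(t)\ra0$, and let $n\ge0$ be an integer with $\cE_n(1)<\infty$. Then there are polynomials $H_1,\dots,H_n$ such that
\be\label{H1}
|G_\ba(x,t)-G^{(n)}(x,t)|\le C\cE_n(t)\,\Gamma_\ga(x,t),\qquad x\in\Z^d,\ t\ge1 .
\ee
If the environment is reversible, then $H_j=0$ for odd $j$.
\end{theorem}

Suppose for example that $\rho(t)=O(t^{-\beta})$, and let $n$ be the largest integer less than $2+2\beta$. Then $\cE_n(t)=O(t^{-1-\beta})$, with an extra factor $\log t$ if $2\beta$ is an integer. If $\rho$ decays faster than every power, then $\cE_n(t)=O(t^{-(n+1)/2})$ for all $n$.

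The proof also controls the solution before averaging. Under the Dini condition it gives the rate $\ve$ in every dimension.

\begin{theorem}\label{T3}
Assume $\rho(t)\ra0$. Then
\begin{gather*}
\sup_{x\in\ve\Z^d,\ t>0}\big\langle|u_\ve(x/\ve,t/\ve^2)-u_{\rm hom}(x,t)|^2\big\rangle\le C\ve^2K(\ve^{-2}),\\
\big\langle|G(x,t,\cdot)-G_{\ah}(x,t)|\big\rangle\le C\big(K(t)/t\big)^{1/2}\,\Gamma_\ga(x,t),\qquad x\in\Z^d,\ t\ge1 .
\end{gather*}
\end{theorem}

For the two environments of \cite{cf1}, which are recalled in \S5, we obtain the following.

\begin{theorem}\label{T4}
In both environments of \cite{cf1}, (\ref{C1}) and (\ref{D1}) hold with $\al=2$ and every $k\ge0$. Moreover (\ref{H1}) holds for every $n$, with $t^{-(n+1)/2}$ in place of $\cE_n(t)$. In the field theory case $\ba$ may be any measurable function of the field at time zero which satisfies (\ref{A1}). (When $\La\ne1$, read $\La t$ for $t$ in the bounds and in the condition $t\ge1$.)
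\end{theorem}

Our last theorem shows that the hypotheses are needed.

\begin{theorem}\label{T5}
Let $d\ge1$, and let $\varrho:[0,\infty)\ra(0,1]$ decrease to $0$, with $\varrho(2t)\ge c\varrho(t)$.

{\rm(a)} There is a reversible environment with $\rho\le C\varrho$ for which the bound $|\na^k(G_\ba-G^{(n)})|\le o(\varrho(t)/t)\,\Gamma_\ga$, uniformly in $x$ as $t\ra\infty$, is false for every choice of $k,n,\ga$ and of the polynomials $H_j$.

{\rm(b)} If $\int_1^\infty\varrho(t)\,dt/t=\infty$, there is a reversible environment with $\rho\le C\varrho$ for which (\ref{C1}), and (\ref{D1}) with $k=0$, are false when $\al=2$.

{\rm(c)} There is an environment with $\rho(t)\le e^{-t}$ for which (\ref{D1}) with $k=0$ is false for all $\al>1$.
\end{theorem}

Hence, for reversible environments with $\rho(t)=O(t^{-\beta})$, the critical exponent in (\ref{D1}) is $\min\{2,\,2+2\beta-k\}$ whenever this number is positive. We do not decide whether the logarithm which appears for integer $2\beta$ is necessary.

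The proofs regard the solution operator as a product of weakly dependent random operators, measured in noncommutative $L^p$ norms (\S2). In \S3 a renormalization over time scales shows that its fluctuation has relative size $(K(t)/t)^{1/2}$. The idea of improving a fluctuation bound from one scale to the next is taken from the elliptic theory \cite{akm,go}. In \S4 we show that the Fourier transform of $G_\ba$ obeys a polynomial recursion in time, up to an error $\vt(t)$. This error is the square of the fluctuation times one mixing coefficient. The recursion forces the expansion (\ref{H1}). Theorem \ref{T4} is proved in \S5 and Theorem \ref{T5} in \S6.

\section{Operator Representation and Energy Estimates}

In this section we introduce the norms to be used, and prove the estimates which depend only on ellipticity and stationarity.

Call an essentially bounded random operator $X$ on $\ell^2(\Z^d,\C^{d+1})$ \emph{stationary} if its kernel satisfies $X(x+z,x',\om)=X(x,x'-z,\tau_{z,0}\om)$. Operators between scalar functions and vector fields are regarded as blocks of such operators. The stationary operators form a von Neumann algebra with finite trace $\tr X=\langle{\rm Trace}\,X(0,0)\rangle$. We write $\|X\|$ for the essential supremum of the operator norm, and put $|X|^2=X^*X$ and $\|X\|_p=(\tr|X|^p)^{1/p}$. In particular
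\[
\|X\|_2^2=\sum_{x\in\Z^d}\langle|X(x,0)|^2\rangle,
\]
with the Hilbert--Schmidt norm on matrices. H\"older's inequality and the Riesz--Thorin theorem hold for these norms \cite{px2}. For $2\le p<\infty$, martingale differences $X_j$ satisfy
\be\label{A2}
\Big\|\sum_jX_j\Big\|_p\le C_p\Big(\sum_j\|X_j\|_p^2\Big)^{1/2}.
\ee
This is the Burkholder--Gundy inequality of Pisier and Xu \cite{px1}, followed by the triangle inequality in $L^{p/2}$.

Let $\bE_I$ be conditional expectation given $\cF_I$, applied to the kernel. Both $\bE_I$ and $\langle\cdot\rangle$ are contractions in all the norms. Put $\cP X=X-\langle X\rangle$. If $X$ is $\cF_I$ measurable and the interval $I'$ is at distance at least $r$ from $I$, then
\be\label{B2}
\|\bE_{I'}\cP X\|_2\le\rho(r)\|X\|_2,\qquad \|\bE_{I'}\cP X\|_p\le2\rho(r)^{2/p}\|X\|_p\quad(p\ge2).
\ee
The first inequality holds entry by entry. The second follows by interpolating the map $\bE_{I'}\cP\bE_I$ between $p=2$ and $p=\infty$.

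A deterministic stationary operator is a convolution. We identify it with its symbol $\sum_xX(x,0)e^{ix\cdot\xi}$, $\xi\in\T=[-\pi,\pi]^d$, and its norms are the $L^p(\T)$ norms of the symbol. The symbol of $\na$ is the vector $e(\xi)$ with entries $e^{-i\xi_j}-1$, so $|e(\xi)|$ is comparable to $|\xi|$ on $\T$. Following Davies, we obtain spatial decay by conjugation: $X^y$ is the operator with kernel $e^{-y\cdot(x-x')}X(x,x')$. If $X$ is deterministic, the symbol of $X^y$ is that of $X$ evaluated at $\xi+iy$.

For $I=[0,t]$ let $U_I$ be the map $h\mapsto u(\cdot,t)$ of (\ref{B1}), and define $U_I$ for other intervals by translation. The symbol of $\langle U_{[0,t]}\rangle$ is the entire periodic function
\[
g_t(\zeta)=\sum_xG_\ba(x,t)e^{ix\cdot\zeta}.
\]
We also need the equation with a time independent vector field $v\in\ell^2$ added to the gradient:
\be\label{C2}
\pa_su=-\na^*\ba w,\qquad w=v+\na u .
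\ee
With $\cL=\na\na^*$ we have $\pa_sw=-\cL\ba w$. Hence the total flux is a linear function of $w(0)$, which we write as $\int_0^t\ba w\,ds=M_Iw(0)$. If $I$ consists of an interval $I_1$ followed by an interval $I_2$, then
\be\label{D2}
U_I=1-\na^*M_I\na,\qquad M_I=M_{I_2}+M_{I_1}-M_{I_2}\cL M_{I_1}.
\ee
To make $M_I$ dimensionless, let $J_t(v,u)=t^{-1/2}v+\na u$ and $\bM_I=J_t^*M_IJ_t$, where $t=|I|$. Then
\be\label{E2}
\bM_I\big(\sqrt t\,v,\,u(0)\big)=\Big(t^{-1/2}\int_0^t\ba w\,ds,\ u(0)-u(t)\Big).
\ee
We denote the fluctuations by $V_I=\cP U_I$, $W_I=\cP M_I$ and $\bW_I=\cP\bM_I$. Up to sign, $V_I$ is a block of $\bW_I$. All these operators are $\cF_I$ measurable.

Since $\ba$ is symmetric, the Dyson series shows that $U_I^*$ and $M_I^*$ are the corresponding operators for the time reversed environment. That environment has the same $\rho$, so our estimates apply to adjoints too. It also follows that $g_t$ is even when the environment is reversible.

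Finally, put $\bb=I_d-\ba$, so that $\|\bb\|\le1-\la$. As in \cite{cf1}, we may write
\be\label{F2}
w=w^0+T\bb w,\qquad w^0(s)=e^{-s\cL}w(0),\qquad TY(s)=\int_0^s\cL e^{-(s-s')\cL}Y(s')\,ds' .
\ee
The symbol of $\cL e^{-s\cL}$ has norm $|e(\xi)|^2e^{-s|e(\xi)|^2}$. This is at most $1/s$ and has integral at most $1$. In particular $T$ is a contraction on $L^2((0,t),\ell^2)$.

\begin{lem}\label{L21}
Let $I=[0,t]$, $y\in\R^d$ with $|y|\le4$, and $\xi\in\T$. There is $\mu\in(0,1]$ such that the following hold.

{\rm(a)} $\|U_I^y\|\le e^{C_0t|y|^2}$ and $\|\bM_I^y\|\le C_0e^{C_0t|y|^2}$.

{\rm(b)} If $t|y|^2\le1$ and $0<r\le t$, the solution of (\ref{C2}) conjugated by $y$ satisfies
\[
\int_{t-r}^t\|w\|^2ds+\|u(t)-u(t-r)\|^2\le C_0(r/t)^\mu\big(t\|v\|^2+\|u(0)\|^2\big).
\]

{\rm(c)} $\|U_I^y\|_2+\sqrt t\,\|(\na U_I)^y\|_2\le C_0t^{-d/4}e^{C_0t|y|^2}$.

{\rm(d)} $|g_t(\xi+iy)|\le C_0(1+t|\xi|^2)^{-\mu/2}e^{C_0t|y|^2}$ and $|g_t(\xi)|\le1-c_0\min\{1,t|\xi|^2\}$.
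\end{lem}

\begin{proof}
Conjugation changes $\na$ and $\na^*$ by operators of norm at most $C_0|y|$. So the conjugated equation gives
\be\label{G2}
\frac{d}{ds}\|u\|^2+\la\|w\|^2\le C_0\big(\|v\|^2+|y|^2\|u\|^2\big).
\ee
Gronwall's inequality and (\ref{E2}) yield (a).

Now assume $t|y|^2\le1$. The function $u-u(s)$ solves the same equation with $v$ replaced by $w(s)$. Therefore
\be\label{H2}
\|u(s')-u(s)\|^2+\int_s^{s'}\|w\|^2\le C_0(s'-s)\|w(s)\|^2,\qquad s\le s'\le t.
\ee
Thus $F(s)=\int_s^t\|w\|^2$ satisfies $F\le-C_0(t-s)F'$, and $(t-s)^{-\mu}F(s)$ is non-increasing for $\mu=1/C_0$. This bounds the first term in (b). For the second we may assume $r\le t/2$. Choose $s\in[t-2r,t-r]$ with $r\|w(s)\|^2\le F(t-2r)$, and use (\ref{H2}) with $s'=t-r$ and $s'=t$.

Part (c) is Nash's argument, with the operator norm in place of the $\ell^1$ norm; compare \cite{cgo,dd}. Let $\Pi_\kappa$ be the Fourier projection onto $\{|e(\xi)|\ge\kappa\}$, and let $N(s)=\|U^y_{[0,s]}\|_2^2$. Since $\|1-\Pi_\kappa\|_2^2\le C_0\kappa^d$, part (a) gives
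\[
N(s)\le C_0\kappa^d+\kappa^{-2}\|\na U^y_{[0,s]}\|_2^2 .
\]
Optimizing in $\kappa$ and using (\ref{G2}), we get $N'\le-c_0N^{1+2/d}+C_0|y|^2N$. Hence $N(s)\le C_0s^{-d/2}$ for $s\le t$. By (\ref{G2}) again, some $s\in[t/2,t]$ has $\|(\na U_{[0,s]})^y\|_2^2\le C_0t^{-1-d/2}$. Now write $U_I=U_{[t-s,t]}U_{[0,t-s]}$, and use stationarity in time and (a).

Next take $v=0$ and $r=\kappa^{-2}\le t$. Choose $s\in[t-r,t]$ with $r\|w(s)\|^2\le F(t-r)$. Then
\[
\|\Pi_\kappa u(t)\|\le\|u(t)-u(s)\|+\sqrt r\,\|\na u(s)\|\le C_0(r/t)^{\mu/2}\|u(0)\|.
\]
So $\|\Pi_\kappa U_I^y\|\le C_0(t\kappa^2)^{-\mu/2}$, and averaging gives the first bound in (d). If $t|y|^2>1$, we obtain this bound and (c) by writing $U_I=U_{[t-t',t]}U_{[0,t-t']}$ with $t'=|y|^{-2}$. Powers of $t|y|^2$ are absorbed in the exponential.

Lastly let $y=0$ and $v=0$. By (\ref{F2}) we have $\int\|w^0\|^2\le4\int\|w\|^2$, whence
\[
\|u(0)\|^2-\|e^{-t\na^*\na}u(0)\|^2=2\int_0^t\|w^0\|^2\le\frac4\la\big(\|u(0)\|^2-\|u(t)\|^2\big).
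\]
Averaging gives $|g_t(\xi)|^2\le1-\frac\la4\big(1-e^{-2t|e(\xi)|^2}\big)$, and the second bound in (d) follows.
\end{proof}

\section{Fluctuations of the Solution Operator}

In this section and the next we assume $\rho(t)\ra0$. We first show that $\bW_I$ is small for long intervals. We then improve this to a power of $|I|$, and finally to the sharp bound for $V_I$.

\begin{lem}\label{L31}
The quantity $\sigma(t)=\|\langle|\bW_{[0,t]}|^2\rangle\|$ tends to $0$ as $t\ra\infty$.
\end{lem}

\begin{proof}
We must bound the variance of (\ref{E2}), uniformly over deterministic unit vectors $(\sqrt t\,v,u(0))$. Let $\cH=L^2((0,t)\times\Om,\ell^2)$, so that $\|w\|_\cH\le C_0$. Let $\cH_R$ be the closed subspace of those $Y$ for which $Y(s)$ is $\cF_{[s-R,s]}$ measurable for a.e.\ $s$.

Suppose $Y\in\cH_R$ has mean zero, and let $\hat Y(s)$ be its spatial Fourier transform at a fixed $\xi$. For a deterministic matrix function $\chi$, treating $|s-s'|\le2R$ and $|s-s'|>2R$ separately gives
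\be\label{A3}
\Big\langle\Big|\int\chi\hat Y\,ds\Big|^2\Big\rangle\le4R\int|\chi|^2\langle|\hat Y|^2\rangle\,ds+\rho(R)\Big(\int|\chi|\langle|\hat Y|^2\rangle^{1/2}ds\Big)^2 .
\ee
Split $T=T_1+T_2$, where $T_1$ is the part of the integral in (\ref{F2}) with $s-s'\le R^2$. Then $T_1Y\in\cH_{R+R^2}$. By (\ref{A3}) and the bounds stated after (\ref{F2}),
\[
\|T_2Y\|_\cH\le\del(R)\|Y\|_\cH,\qquad \del(R)=\big(4/R+\rho(R)\big)^{1/2}.
\]

Let $D(R)$ be the supremum, over $t$ and the data, of the distance from $w$ to $\cH_R$. Let $w'$ be the orthogonal projection of $w$ on $\cH_R$. Then
\[
w=\big[w^0+T\langle\bb w'\rangle+T_1\cP\bb w'\big]+T\bb(w-w')+T_2\cP\bb w',
\]
and the bracket lies in $\cH_{R+R^2}$. Hence $D(R+R^2)\le(1-\la)D(R)+C_0\del(R)$. As $D$ is bounded and non-increasing, $D(R)\ra0$.

Replace $w$ by $w'$ in the first component of (\ref{E2}) and apply (\ref{A3}). The standard deviation of that component is then seen to be at most $D(R)+C_0(4R/t+\rho(R))^{1/2}$. For the second component we use
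\[
\cP u(t)=\int_0^te^{-(t-s)\na^*\na}\na^*\,\cP(\bb w)(s)\,ds .
\]
The symbol $\chi(s)$ of $e^{-s\na^*\na}\na^*$ satisfies $\int|\chi|^2\le1$ and $|\chi(s)|^2\le1/s$. By Lemma \ref{L21}(b), the times $s>t-R^2$ contribute at most $C_0(R^2/t)^{\mu/2}$. By (\ref{A3}), the other times contribute at most $D(R)+C_0\del(R)$. Let $t\ra\infty$ and then $R\ra\infty$.
\end{proof}

Put $\nu_p(t)=\|\bW_{[0,t]}\|_p$. The next lemma says that a product of two fluctuations is much smaller than one fluctuation, in the same norm.

\begin{lem}\label{L32}
Let $2\le p<\infty$. Let $I_1,I_2$ be non-overlapping intervals of length $t$, with $I_2$ the later one, and let $B$ be deterministic with $\|B\|\le1$. Then, uniformly in $I_1,I_2,B$,
\[
\|\bW_{I_2}B\bW_{I_1}\|_p\le o(1)\,\nu_p(t)\qquad\text{as }t\ra\infty .
\]
\end{lem}

\begin{proof}
Fix $\del>0$. Let $I_1'$ be $I_1$ with a final segment of length $\sqrt t$ removed, and put $X=BJ_t^*W_{I_1'}J_t$. By (\ref{E2}) and Lemma \ref{L21}(b), we have $\|X-B\bW_{I_1}\|\le\del/2$ for large $t$.

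Let $\Pi_1$ and $\Pi_2$ be the spectral projections of $XX^*$ and $|\bW_{I_2}|^2$ for the interval $(\del^2,\infty)$. Then
\[
\del\|\Pi_1\|_p\le\|\Pi_1X\|_p\le\nu_p(t)+\tfrac12\del\|\Pi_1\|_p,\qquad \del\|\Pi_2\|_p\le\nu_p(t).
\]
So both projections have trace at most $(2\nu_p(t)/\del)^p$. Also $\|\langle\Pi_2\rangle\|\le\del^{-2}\sigma(t)$. The two projections depend on time intervals at distance at least $\sqrt t$. Hence (\ref{B2}) gives
\[
\|\Pi_2\Pi_1\|_p^p\le\|\Pi_2\Pi_1\|_2^2=\tr\Pi_2\Pi_1\le\big[\del^{-2}\sigma(t)+\rho(\sqrt t)\big]\big(2\nu_p(t)/\del\big)^p .
\]
Insert $1=(1-\Pi_1)+(1-\Pi_2)\Pi_1+\Pi_2\Pi_1$ after $\bW_{I_2}$. Since $\|(1-\Pi_1)B\bW_{I_1}\|\le3\del/2$ and $\|\bW_{I_2}(1-\Pi_2)\|\le\del$, we obtain
\[
\|\bW_{I_2}B\bW_{I_1}\|_p\le\tfrac52\del\,\nu_p(t)+C_0\|\Pi_2\Pi_1\|_p .
\]
The result follows from Lemma \ref{L31}.
\end{proof}

\begin{proposition}\label{P31}
For $2\le p<\infty$, $t\ge1/2$ and $|y|\le1$,
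\be\label{B3}
\|\bW^y_{[0,t]}\|_p\le Ct^{-1/3}e^{C_0t|y|^2}.
\ee
\end{proposition}

\begin{proof}
Fix $N\ge2$, and let $I_j=[(j-1)t,jt]$ and $\bar M=\langle M_{I_j}\rangle$. Iterating (\ref{D2}) gives
\[
M_{[0,Nt]}=\sum_{l\ge1}\ \sum_{N\ge j_1>\dots>j_l\ge1}(-1)^{l-1}M_{I_{j_1}}\cL M_{I_{j_2}}\cL\cdots\cL M_{I_{j_l}} .
\]
Substitute $M_{I_j}=\bar M+W_{I_j}$, and multiply by $J_{Nt}^*$ on the left and by $J_{Nt}$ on the right. We have
\be\label{C3}
J_{Nt}=J_t\operatorname{diag}(N^{-1/2},1),\qquad \cL=J_t\operatorname{diag}(0,1)J_t^*.
\ee
So each term is a product of operators $\langle\bM_{I_j}\rangle$, $\bW_{I_j}$ and deterministic contractions. By Lemma \ref{L32}, the terms with two or more factors $\bW$ have total $p$ norm $o(1)\nu_p(t)$ as $t\ra\infty$. The terms with no such factor are annihilated by $\cP$. Those with exactly one add up to $\sum_{j=1}^NX_j$, where
\[
X_j=J_{Nt}^*(1-\bar M\cL)^{N-j}\,W_{I_j}\,(1-\cL\bar M)^{j-1}J_{Nt}.
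\]

We claim that for $0\le n<N$ there is a deterministic $B_n$ with
\be\label{D3}
(1-\cL\bar M)^nJ_{Nt}=J_tB_n,\qquad\|B_n\|\le C_0(n+1)^{-1/2}.
\ee
We work with symbols at a fixed $\xi$, and put $e=e(\xi)$ and $s=\min\{1,t|e|^2\}$. Since $(1-\cL\bar M)e=eg_t$,
\[
(1-\cL\bar M)^nJ_{Nt}(v,u)=(Nt)^{-1/2}v+ez,\qquad z=g_t^nu-(Nt)^{-1/2}\sum_{i<n}g_t^i\,e^*\bar Mv .
\]
The vector $ez$ is the image under $J_t$ of both $(\sqrt t\,ez,0)$ and $(0,z)$, and one of these has length $\sqrt s\,|z|$. Lemma \ref{L21} gives $|g_t|\le1-c_0s$ and $|e^*\bar M|\le C_0\sqrt{ts}$. Therefore
\[
\sqrt s\,|z|\le\sqrt s\,(1-c_0s)^n|u|+C_0N^{-1/2}|v|,
\]
which proves (\ref{D3}). Applying (\ref{D3}) to the reversed environment as well, we get
\[
\|X_j\|_p\le C_0[j(N+1-j)]^{-1/2}\nu_p(t).
\]

The operators $X_j-\bE_{(-\infty,(j-2)t]}X_j$, with $j$ of fixed parity, are martingale differences. Also $\sum_j[j(N+1-j)]^{-1}\le C_0N^{-1}\log N$. Hence (\ref{A2}) and (\ref{B2}) give
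\[
\nu_p(Nt)\le\big[C_p(N^{-1}\log N)^{1/2}+o(1)\big]\nu_p(t)\qquad\text{as }t\ra\infty,
\]
with $C_p$ independent of $N$. Choose $N$ so that the bracket is at most $N^{-4/9}$ for large $t$. As $\nu_p$ is bounded, we conclude that $\nu_p(t)\le Ct^{-4/9}$.

The function $z\mapsto\bW_{[0,t]}^{zy}$ is analytic. Its norms depend only on $\Re z$, because conjugation with an imaginary parameter is a trace preserving automorphism. The three lines theorem on $0\le\Re z\le4$ gives $\|\bW^y\|_p\le\|\bW\|_p^{3/4}\|\bW^{4y}\|_p^{1/4}$. Now (\ref{B3}) follows from Lemma \ref{L21}(a).
\end{proof}

To reach the sharp exponent we need a variance inequality which goes back to Ibragimov \cite{ib} and Utev \cite{ut}. We include a short proof.

\begin{lem}\label{L33}
Let $I_1,\dots,I_{2^m}$ be consecutive intervals of length $r\ge1$. Let $Y_j$ be $\cF_{I_j}$ measurable, with mean zero and values in a Hilbert space. Then
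\[
\Big\langle\Big\|\sum_jY_j\Big\|^2\Big\rangle\le3K(2^m)\sum_j\langle\|Y_j\|^2\rangle .
\]
\end{lem}

\begin{proof}
Let $K_m$ be the best constant for $2^m$ terms. The pairs $(i,j)$ with $|i-j|\le1$ contribute at most $3\sum\langle\|Y_j\|^2\rangle$. For any other pair, take the largest $l$ such that the dyadic blocks of $2^l$ indices containing $i$ and $j$ are neither equal nor adjacent. This partitions the remaining pairs into products of two blocks. Each block has at most three partners, and they are at time distance at least $2^l$ from it. Hence $K_m\le3+3\sum_{l<m}\rho(2^l)K_l$. By induction $K_m\le3\prod_{l<m}(1+3\rho(2^l))$.
\end{proof}

\begin{proposition}\label{P32}
For $t\ge1/2$ and $|y|\le1$,
\be\label{E3}
\|V^y_{[0,t]}\|_2^2\le CK(t)\,t^{-1-d/2}e^{C_0t|y|^2}.
\ee
For all $t>0$ and $\xi\in\T$,
\be\label{F3}
\langle|V_{[0,t]}|^2\rangle(\xi)=\Big\langle\Big|\sum_xV_{[0,t]}(0,x)e^{-ix\cdot\xi}\Big|^2\Big\rangle\le CK(t)\min\{|\xi|^2,1/t\}.
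\ee
\end{proposition}

\begin{proof}
The identity in (\ref{F3}) is a consequence of stationarity. For $t\le2$ both bounds follow from (\ref{D2}) and Lemma \ref{L21}. Let $t>2$, and assume at first that $t|y|^2\le1$.

Bisect $[0,t]$ repeatedly until the intervals have length in $[1,2)$. For a shortest interval put $Q_I=V_I$. For any other interval $I$ of the family, with length $r$ and halves $I_1,I_2$, put $Q_I=\cP(V_{I_2}V_{I_1})$. In the latter case $V_I=V_{I_2}g_{r/2}+g_{r/2}V_{I_1}+Q_I$. Iterating this identity gives
\be\label{G3}
V_{[0,t]}=\sum_IA_IQ_IB_I,
\ee
where $A_I$ and $B_I$ are deterministic. Each interval $I'\ne[0,t]$ of the family which contains $I$ contributes a factor $g_{|I'|}$. This factor belongs to $A_I$ if $I'$ is the earlier half of its parent, and to $B_I$ otherwise. By Lemma \ref{L21}(a), $\|B_I^y\|\le C_0$.

We first estimate a single $Q=Q_I$ with $|I|=r$. We have $Q=\na^*\tilde Q\na$, where $\tilde Q=\cP(W_{I_2}\cL W_{I_1})$, or $\tilde Q=-W_I$ for a shortest interval. Let $\bQ=J_{r/2}^*\tilde QJ_{r/2}$. By (\ref{C3}), (\ref{B3}) and H\"older's inequality, $\|\bQ^y\|_p\le Cr^{-2/3}$ for every finite $p$. Thus the symbol of $\langle|\bQ^y|^2\rangle$ has $L^p$ norm at most $Cr^{-4/3}$.

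By Lemma \ref{L21}(a), this symbol extends to a bounded analytic function on $|\Im\zeta|\le r^{-1/2}$. So it is Lipschitz with constant $C\sqrt r$, and its supremum $S$ satisfies $S^{p+d}r^{-d/2}\le Cr^{-4p/3}$. Taking $p$ large gives $S\le Cr^{-5/4}$. We apply $\bQ^y$ to the vector $(\sqrt{r/2}\,\na^yh,0)$, with $h$ deterministic, and obtain
\be\label{H3}
\big\langle r^{-1}\|(\tilde Q\na)^yh\|^2+\|Q^yh\|^2\big\rangle\le Cr^{-1/4}\|\na^yh\|^2 .
\ee

Next we sum over the intervals of length $r$. Put $\kappa^2=|\xi|^2+1/t$. With $r'$ running over the lengths which occur in the family,
\be\label{I3}
\sum_{|I|=r}|A_I(\xi+iy)|^2=\prod_{r\le r'<t}\big(1+|g_{r'}(\xi+iy)|^2\big)\le C\Big(1+\frac1{r\kappa^2}\Big).
\ee
Indeed, a factor with $r'\le\kappa^{-2}$ is at most $2e^{C_0r'/t}$. By Lemma \ref{L21}(d), any other factor is at most $1+C_0(r'\kappa^2)^{-\mu}$.

The symbol of $(\na^*)^y$ is bounded by $C_0\kappa$, and the $Q_I$ with $|I|=r$ all have the same law. So (\ref{H3}) and (\ref{I3}) imply the following inequality between symbols:
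\[
\sum_{|I|=r}\big\langle|(A_IQ_I)^y|^2\big\rangle(\xi)\le Cr^{-1/4}|e(\xi+iy)|^2 .
\]
Let $\mathcal I$ be a subfamily on which $|B_I(\xi+iy)|\le\beta(\xi)$. We apply Lemma \ref{L33} for each $r$, and then sum over $r$ by the triangle inequality. This gives
\be\label{J3}
\Big\langle\Big\|\sum_{I\in\mathcal I}(A_IQ_IB_I)^yh\Big\|^2\Big\rangle\le CK(t)\|\beta\,\na^yh\|^2 .
\ee
With $y=0$, $\beta=1$ and the whole family, (\ref{J3}) is the bound $CK(t)|\xi|^2$ in (\ref{F3}).

For the intervals $I\subset[t/2,t]$ we may take $\beta=C_0|g_{t/2}(\xi+iy)|$. Let $h$ be the Kronecker delta. By Lemma \ref{L21}(c), the right side of (\ref{J3}) is then at most $CK(t)t^{-1-d/2}$. The intervals $I\subset[0,t/2]$ are treated in the same way after taking adjoints. Only $I=[0,t]$ remains, so
\be\label{K3}
\|V^y_{[0,t]}\|_2\le CK(t)^{1/2}t^{-1/2-d/4}+\|V^y_{[t/2,t]}V^y_{[0,t/2]}\|_2 .
\ee
Suppose we know that $\|V^y_{[0,s]}\|_2\le Cs^{-b}$ whenever $s\ge1$ and $s|y|^2\le1$. Let $1/p+1/q=1/2$, and note that $\|X\|_q\le\|X\|_2^{2/q}\|X\|^{1-2/q}$. By (\ref{B3}), the last term of (\ref{K3}) is at most $Ct^{-1/3-b(1-2/p)}$. For large $p$ this is at most $Ct^{-b-3/10}$. Lemma \ref{L21}(c) allows $b=d/4$, so (\ref{K3}) allows $b=d/4+3/10$. A second application of (\ref{K3}) proves (\ref{E3}) when $t|y|^2\le1$.

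In general, cut $[0,t]$ into $m=\lceil t|y|^2\rceil$ equal pieces. Telescoping $U_{[0,t]}-g_{t/m}^m$ gives
\[
\|V^y_{[0,t]}\|_2\le\|(U_{[0,t]}-g_{t/m}^m)^y\|_2\le me^{C_0t|y|^2}\|V^y_{[0,t/m]}\|_2,
\]
and (\ref{E3}) follows. Finally, (\ref{E3}) with $y=\pm\mathbf e_j/\sqrt t$ bounds $\sum_xe^{|x|/\sqrt{dt}}\langle|V_{[0,t]}(0,x)|^2\rangle$ by $CK(t)t^{-1-d/2}$. The Schwarz inequality then gives the bound $CK(t)/t$ in (\ref{F3}).
\end{proof}

\section{Expansion of Averaged Green's Functions}

In this section we prove Theorems \ref{T1}--\ref{T3}. For $r\ge1$ define functions $R_N(\zeta)$, $N\ge1$, by the identity of formal power series
\be\label{A4}
\sum_{j\ge0}g_{jr}z^j=\Big(1-\sum_{N\ge1}R_Nz^N\Big)^{-1}.
\ee
Equivalently,
\be\label{B4}
R_N=\sum_{l=1}^N(-1)^{l-1}\sum_{\substack{n_1+\dots+n_l=N\\ n_i\ge1}}g_{n_1r}\cdots g_{n_lr}.
\ee
These are Boolean cumulants \cite{sw}. They play the role of the memory function $q(\xi,\eta)$ of \cite{cf1}.

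\begin{lem}\label{L41}
For $N\ge2$, $r\ge1$ and $|y|\le1$,
\be\label{C4}
\int_\T|R_N(\xi+iy)|\,d\xi\le C_Nr^{-d/2}\big[\vt(r)+r^{-N/4}\big]e^{C_0Nr|y|^2}.
\ee
\end{lem}

\begin{proof}
Let $U_j,V_j$ be the operators for the interval $[(j-1)r,jr]$, conjugated by $y$. Expanding each $\cP=1-\langle\cdot\rangle$ and comparing with (\ref{B4}), we find
\[
R_N^y=\big\langle U_N\cP(U_{N-1}\cP(\cdots\cP(U_1)))\big\rangle .
\]
Here $U_N$ and $U_1$ may be replaced by $V_N$ and $V_1$. Write $U_j=\langle U_j\rangle+V_j$ for $1<j<N$, and expand. In the following estimates each of the $N$ operators contributes a factor $e^{C_0r|y|^2}$, which we omit.

Consider a term containing some $\langle U_j\rangle$. The operator $Y$ to its right has mean zero and is $\cF_{[0,(j-1)r]}$ measurable, and $\|Y\|_2\le C\|V_1\|_2$. All the factors to its left are $\cF_{[jr,Nr]}$ measurable. So the term is unchanged if $Y$ is replaced by $\bE_{[jr,Nr]}Y$. By (\ref{B2}), H\"older's inequality and (\ref{E3}), its $1$ norm is at most
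\[
C\rho(r)\|V_N\|_2\|V_1\|_2\le Cr^{-d/2}\vt(r).
\]
The one remaining term has $1$ norm at most $C\|V_1\|_q^2\|V_1\|_p^{N-2}$, where $2/q+(N-2)/p=1$. We have $\|V_1\|_p\le Cr^{-1/3}$ and $\|V_1\|_q\le C\|V_1\|_2^{2/q}\le Cr^{-(d/4+1/3)2/q}$. For large $p$ the product is at most $Cr^{-d/2-N/4}$.
\end{proof}

Let $L\ge1$. By the mean value property of analytic functions, (\ref{C4}) implies for $r\ge(L+1)^2$ that
\be\label{D4}
|R_N(\zeta)|\le C_{N,L}\big[\vt(r)+r^{-N/4}\big],\qquad\zeta\in\C^d,\ |\zeta|\le L/\sqrt r,\ N\ge2 .
\ee
From now on $n$ is as in Theorem \ref{T2}. Note that $t^{(n+1)/2}\cE_n(t)$ is non-decreasing and that $\cE_n(t)\ra0$. We first determine $g_t$ at low frequencies.

\begin{lem}\label{L42}
There are polynomials $E,Z$, of degrees at most $n+2$ and $n$ respectively and with no constant or linear terms, which have the following property. For each $L\ge1$ there are $t_L,C_L$ such that
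\be\label{E4}
|g_t(\zeta)-e^{Z(\zeta)-tE(\zeta)}|\le C_L\cE_n(t),\qquad t\ge t_L,\ \zeta\in\C^d,\ |\zeta|\le L/\sqrt t .
\ee
The quadratic part $E_2$ of $E$ is real, with $c_0|\xi|^2\le E_2(\xi)\le C_0|\xi|^2$. If the environment is reversible, then $E$ and $Z$ are even.
\end{lem}

\begin{proof}
Let $\mathcal B_t$ be the ball $|\zeta|\le2L/\sqrt t$ in $\C^d$, and let $t\le s\le6t$. Lemma \ref{L21}(a) and Cauchy's estimate give $|g_r-1|\le1/2$ for $|\zeta|\le c_0/\sqrt r$. This applies on $\mathcal B_t$ with $r=s/m$, if the integer $m=m(L)$ is large enough. By (\ref{A4}), $g_s-g_r^m$ is a polynomial in $R_1,\dots,R_m$, each term of which contains some $R_j$ with $j\ge2$. By (\ref{D4}) it tends to $0$ uniformly on $\mathcal B_t$ as $t\ra\infty$. Hence for $t\ge t_L$ we can write $g_s=e^{\vp_s}$ on $\mathcal B_t$, where $\vp_s$ is analytic, $\vp_s(0)=0$ and $|\vp_s|\le C_L$.

We next show that $\vp_s$ is almost affine in $s$. Put $N=2n+4$, $r=t/N$ and $\eta(t)=\vt(t/N)+t^{-(n+2)/2}$. Let $R_l'=(-1)^{l-1}R_l$ for $l\ge1$, let $R_0'=1$, and let $R_l'=0$ for $l<0$. By (\ref{A4}), the two Jacobi--Trudi formulas for the partition $(j,j)$ \cite[I, (3.4), (3.5)]{mac} give the algebraic identity
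\[
g_{jr}^2-g_{(j+1)r}\,g_{(j-1)r}=\det\big(R'_{2-i+i'}\big)_{1\le i,i'\le j}.
\]
Each term of the determinant has $j$ factors, whose indices add up to $2j$. So the indices which exceed $1$ add up to at least $j$. By (\ref{D4}), the determinant is at most $C_L\eta(t)$ on $\mathcal B_t$ when $N<j<6N$. Dividing by $g_{jr}^2$ and taking logarithms, we get
\[
|\vp_{(j+1)r}-2\vp_{jr}+\vp_{(j-1)r}|\le C_L\eta(t).
\]
Consequently, on $\mathcal B_t$, the functions $\vp_t,\vp_{2t},\dots,\vp_{6t}$ differ by at most $C_L\eta(t)$ from an arithmetic progression.

Write $\vp_t=Z_t-tE_t$, where $Z_t=2\vp_t-\vp_{2t}$ and $E_t=(\vp_t-\vp_{2t})/t$. Let $(F_t,q)$ denote either $(Z_t,n)$ or $(E_t,n+2)$. We have shown that
\be\label{F4}
|F_{2t}-F_t|+|F_{3t}-F_t|\le C_L\eta(t)\,t^{(n-q)/2}\qquad\text{on }\mathcal B_t .
\ee
Let $\mathcal T$ denote the Taylor polynomial of degree $q$ at $0$. For $|\zeta|\le L/\sqrt t$, Cauchy's estimates and (\ref{F4}) give
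\begin{align*}
|(1-\mathcal T)(F_{2s}-F_s)(\zeta)|&\le C_Lt^{(n-q)/2}\eta(s)(s/t)^{(n+1)/2},&&t_L\le s\le t,\\
|\mathcal T(F_{2s}-F_s)(\zeta)|&\le C_Lt^{(n-q)/2}\eta(s)(s/t)^{n/2},&&s\ge t .
\end{align*}
Since $\cE_n(1)<\infty$, the limit $F=\lim_{j\ra\infty}\mathcal TF_{2^jt}$ exists, locally uniformly in $t$. It is continuous in $t$ and is unchanged by $t\mapsto2t$. By (\ref{F4}) it is also unchanged by $t\mapsto3t$. The numbers $2^i3^j$, $i,j\in\Z$, are dense in $(0,\infty)$, so $F$ does not depend on $t$. This defines $Z$ and $E$.

Let $s$ run over the numbers $2^jt$, $j\in\Z$, and let $s_0$ be the one in $[t_L,2t_L)$. Then
\[
F_t-F=(1-\mathcal T)F_{s_0}+\sum_{s_0\le s<t}(1-\mathcal T)(F_{2s}-F_s)-\sum_{s\ge t}\mathcal T(F_{2s}-F_s).
\]
The first term is at most $C_Lt^{-(q+1)/2}$. Since $\vt$ is non-increasing on each interval $[2^l,2^{l+1})$, the two sums are at most $C_Lt^{(n-q)/2}\cE_n(t)$. Thus $|\vp_t-Z+tE|\le C_L\cE_n(t)$, which is (\ref{E4}).

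By (\ref{D2}), $1-g_t$ vanishes to second order at $0$, and hence so do $E$ and $Z$. They are even if every $g_t$ is even. The form $E_2$ is real because $g_t(-\xi)=\overline{g_t(\xi)}$. Finally (\ref{E4}) gives $g_t(\zeta/\sqrt t)\ra e^{-E_2(\zeta)}$, so the bounds on $E_2$ follow from Lemma \ref{L21}(a),(d).
\end{proof}

We write $E_2(\zeta)=\zeta\cdot\ah\zeta$ with $\ah$ symmetric. The estimate (\ref{C1}), proved below for this matrix, shows that it is the homogenized matrix. The next lemma is the classical Edgeworth computation, with an exponential weight.

\begin{lem}\label{L43}
Let $\tilde g_t$, $t\ge1$, be entire periodic functions which equal $e^{\tilde Z-t\tilde E}$ in a fixed neighborhood of $0$. Suppose that $\tilde E,\tilde Z$ are analytic there and vanish to second order at $0$, and that $\tilde E$ has quadratic part $E_2$. Suppose also that for some $y_0>0$,
\be\label{G4}
|\tilde g_t(\xi+iy)|\le Ce^{-ct|\xi|^2+C_0t|y|^2},\qquad\xi\in\T,\ |y|\le y_0 .
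\ee
Let $\tilde G(\cdot,t)$ be the function on $\Z^d$ with Fourier transform $\tilde g_t$. Then there are polynomials $H_j$ and $y_1\in(0,y_0]$ such that
\be\label{H4}
|\tilde G(x,t)-G^{(n)}(x,t)|\le Ct^{-(d+n+1)/2}e^{x\cdot y+C_0t|y|^2},\qquad|y|\le y_1 .
\ee
If $\tilde Z$ and $\tilde E$ are even up to orders $n$ and $n+2$, then $H_j=0$ for odd $j\le n$. Also $H_1=0$ only if the cubic part of $\tilde E$ vanishes.
\end{lem}

\begin{proof}
Define polynomials $p_j$ by
\[
\exp\big[\tilde Z(s\zeta)-s^{-2}\tilde E(s\zeta)\big]=e^{-E_2(\zeta)}\sum_{j\ge0}s^jp_j(\zeta).
\]
Let $G^{(n)}(\cdot,t)$ be the inverse Fourier transform over $\R^d$ of $e^{-tE_2(\zeta)}\sum_{j\le n}t^{-j/2}p_j(\sqrt t\,\zeta)$. It has the form (\ref{G1}), and the last two assertions are clear from the definition of $p_j$.

Shift both inversion integrals to $\zeta=\xi+iy$. For $|\zeta|\le c_1$ with $c_1$ small, Taylor's formula in $s$ bounds the difference of the two symbols by
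\[
Ct^{-(n+1)/2}(1+\sqrt t\,|\zeta|)^{3n+3}e^{-c_0t|\xi|^2+C_0t|y|^2}.
\]
If $y_1\le c_1/2$, the region $|\zeta|>c_1$ contributes at most $Ce^{-ct+C_0t|y|^2}$ to the integral of each symbol. Since $|e^{-ix\cdot\zeta}|=e^{x\cdot y}$, we obtain (\ref{H4}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose trigonometric polynomials $\tilde E,\tilde Z$ which agree with $E,Z$ up to $O(|\zeta|^{n+3})$. After adding to $\tilde E$ a large multiple of $\big(\sum_j(1-\cos\zeta_j)\big)^{n+2}$, we have $\Re\tilde E(\xi)\ge c|\xi|^2$ on $\T$. Then $\tilde g_t=e^{\tilde Z-t\tilde E}$ satisfies (\ref{G4}) for some $y_0\le1$. Near $\zeta=0$ this follows from the bounds on $E_2$, and elsewhere from continuity. Also (\ref{E4}) remains true with $\tilde g_t$ in place of $e^{Z-tE}$.

Fix $C_0$ large enough for (\ref{C4}), (\ref{G4}) and Lemma \ref{L21}, and put
\[
\del(t)=\sup_{|y|\le y_0}t^{d/2}e^{-2C_0t|y|^2}\int_\T|g_t-\tilde g_t|(\xi+iy)\,d\xi .
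\]
We claim that $\del(t)\le C\cE_n(t)$ for $t\ge1$. Let $N=2n+4$ and $t=Nr$. The expression (\ref{B4}) formed with $\tilde g$ in place of $g$ equals
\[
\tilde R_N=e^{\tilde Z}(1-e^{\tilde Z})^{N-1}e^{-t\tilde E},
\]
and $1-e^{\tilde Z}=O(|\zeta|^2)$. Subtracting the two expressions, we find
\be\label{I4}
g_t-\tilde g_t=R_N-\tilde R_N+\sum_{l=2}^N(-1)^l\sum_{n_1+\dots+n_l=N}\Big(\prod_ig_{n_ir}-\prod_i\tilde g_{n_ir}\Big).
\ee

We estimate $\del(t)$ by splitting the integral at $|\zeta|=L/\sqrt t$, where $\zeta=\xi+iy$. By Lemma \ref{L42}, the inner region contributes at most $C_L\cE_n(t)$ once $t\ge t_L$. In the outer region we use (\ref{I4}). By Lemma \ref{L41} and (\ref{G4}), the terms $R_N$ and $\tilde R_N$ contribute at most
\[
C\big[\vt(r)+r^{-N/4}+t^{1-N}\big]\le C\cE_n(t).
\]
Each difference of products in (\ref{I4}) telescopes. Every resulting term is $g_{jr}-\tilde g_{jr}$, with $j<N$, times one or more factors $g_s$ or $\tilde g_s$. The times $s$ are at least $r$ and add up to $t-jr$. By Lemma \ref{L21}(d) and (\ref{G4}), in the outer region
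\[
e^{-2C_0s|y|^2}\big(|g_s(\zeta)|+|\tilde g_s(\zeta)|\big)\le C(1+s|\zeta|^2)^{-\mu/2}\le CL^{-\mu}.
\]
Hence for large $t$,
\[
\del(t)\le C_L\cE_n(t)+CL^{-\mu}\max_{1\le j<N}\del(jt/N),
\]
with $C$ independent of $L$. Now $\cE_n(jt/N)\le N^{(n+1)/2}\cE_n(t)$, and $\del/\cE_n$ is bounded on bounded subsets of $[1,\infty)$. Choose $L$ so that $CL^{-\mu}N^{(n+1)/2}\le1/2$. The claim follows by induction over the ranges $t\le(1-1/N)^{-m}$, $m=1,2,\dots$.

Fourier inversion and Lemma \ref{L43} now give, with a new $C_0\geq1$,
\be\label{J4}
|G_\ba(x,t)-G^{(n)}(x,t)|\le C\cE_n(t)\,t^{-d/2}e^{x\cdot y+C_0t|y|^2}
\ee
for $|y|\le y_1$. To extend the range of $y$, note that stationary operators satisfy
\be\label{K4}
\langle|(X_1X_2)(x,0)|\rangle\le e^{x\cdot y}\|X_1^y\|_2\|X_2^y\|_2 .
\ee
With Lemma \ref{L21}(c) this gives $|G_\ba(x,t)|\le C_0t^{-d/2}e^{x\cdot y+C_0t|y|^2}$ for $|y|\le1$. The function $G^{(n)}$ obeys a bound of the same form. Since $\cE_n(t)e^{t|y|^2}\ge c$ when $|y|\ge y_1$, (\ref{J4}) holds for all $|y|\le1$. We obtain (\ref{H1}) by taking $y=-x/(2C_0\max\{t,|x|\})$. The statement about odd $j$ follows from Lemmas \ref{L42} and \ref{L43}.
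\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The dyadic sum $\sum_s\vt(s)s^{(k+\al)/2}$ is finite. If $k+\al<2$, this is because $K(t)=t^{o(1)}$. Otherwise it follows from (\ref{E1}), which also makes $K$ bounded. With $n=\lfloor k+\al\rfloor$ we therefore have $\cE_n(t)\le Ct^{-(k+\al)/2}$.

The bound (\ref{H1}) persists when $\na^k$ is applied, since $\na^k$ is a finite combination of translations. Furthermore $|\na^k(G^{(n)}-G_{\ah})|\le Ct^{-(k+1)/2}\Gamma_\ga$, and the exponent improves to $(k+2)/2$ when $H_1=0$. This proves (\ref{D1}).

We next show that (\ref{D1}) with $k=0$ implies (\ref{C1}). Let $F_t(\xi)=g_t(\xi)-e^{-tE_2(\xi)}$ for $\xi\in\R^d$. With $\hat f(\xi)=\int f(x)e^{ix\cdot\xi}dx$, the difference in (\ref{C1}) equals
\[
(2\pi)^{-d}\int_{\R^d}\hat f(\xi)e^{-ix\cdot\xi}F_{t/\ve^2}(\ve\xi)\,d\xi .
\]
So it suffices to prove that $|F_t(\xi)|\le C|\xi|^\al$. This is trivial for $|\xi|\ge1$, and it follows from (\ref{D2}) for $t\le1$. For $|\xi|\le1\le t$, (\ref{D1}) and Poisson summation give $|F_t|\le Ct^{-\al/2}$ and $|D_\xi^2F_t|\le Ct^{1-\al/2}$. Since $F_t$ vanishes to second order at $0$,
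\[
|F_t(\xi)|\le Ct^{-\al/2}\min\{1,t|\xi|^2\}\le C|\xi|^\al .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T1} with $k=0$ and $\al=1$, we need only estimate the fluctuations. By (\ref{F3}) and Minkowski's inequality,
\[
\var\big[u_\ve(x,t)\big]^{1/2}\le CK(t)^{1/2}\int_{\R^d}|\hat f(\xi)|\min\{\ve|\xi|,t^{-1/2}\}\,d\xi .
\]
This is at most $C\ve K(\ve^{-2})^{1/2}$, because $K$ is non-decreasing and $K(2t)\le2K(t)$ for large $t$. For the Green's function, write
\[
U_{[0,t]}-g_{t/2}^2=V_{[t/2,t]}U_{[0,t/2]}+g_{t/2}V_{[0,t/2]}.
\]
Apply (\ref{K4}), (\ref{E3}) and Lemma \ref{L21}(c), and choose $y$ as before. The result follows because $\langle|\cP Y|\rangle\le2\langle|Y-z|\rangle$ for any random variable $Y$ and constant $z$.
\end{proof}

\section{Independent Variable and Massive Field Theory Environments}

In this section we recall the environments of \cite{cf1} and prove Theorem \ref{T4}.

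\begin{proof}[Proof of Theorem \ref{T4}, continuous time case]
Let $m>0$, and let $\mathcal V:\R^d\ra\R$ be a $C^2$ function whose Hessian satisfies (\ref{A1}). The field $\phi(x,t)$ is the stationary solution of
\[
d\phi(x,t)=-\frac12\frac{\pa}{\pa\phi(x,t)}\sum_{x'}\Big\{\mathcal V(\na\phi(x',t))+\frac{m^2}2\phi(x',t)^2\Big\}dt+dB(x,t),
\]
where the $B(x,\cdot)$ are independent Brownian motions. It is the limit of the corresponding processes on periodic cubes. More precisely, expectations of smooth bounded functions, with bounded gradient, of finitely many variables $\phi(x_i,t_i)$ converge \cite[Proposition 6.1]{cf1}.

On a periodic cube the process is a reversible diffusion. By the Brascamp--Lieb inequality \cite{bl}, its generator has spectral gap at least $m^2/2$. Let $F_1$ and $F_2$ be functions of the above kind, depending on times $\le0$ and $\ge t$ respectively. Conditioning on $\phi(\cdot,0)$ and $\phi(\cdot,t)$ and using the Markov property, we get
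\[
|\operatorname{cov}(F_1,F_2)|\le e^{-m^2t/2}(\var F_1\,\var F_2)^{1/2}.
\]
This inequality and reversibility pass to the limit, and the inequality extends to $L^2$ by density. Hence every $\ba$ which is a measurable function of $\phi(\cdot,0)$ gives a reversible environment with $\rho(t)\le e^{-m^2t/2}$. Theorems \ref{T1} and \ref{T2} apply for all $k$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}, discrete time case]
Here $4d\La\le1$, the matrices $\ba(x,t)$, $(x,t)\in\Z^{d+1}$, are i.i.d., and the equation is
\[
u(x,t+1)-u(x,t)=-\na^*\ba(x,t)\na u(x,t).
\]
Since $u(\cdot,t)$ is independent of $\ba(\cdot,t)$, the average solves the equation with constant coefficient $\langle\ba\rangle$. Thus $g_t(\zeta)=\big[1-e(-\zeta)\cdot\langle\ba\rangle e(\zeta)\big]^t$. For $\zeta=\xi+iy$ with $\xi\in\T$ and $|y|\le1$, the bracket has modulus at most
\[
1-\la|e(\xi)|^2+C_0\La|y|(|\xi|+|y|)\le\exp\big[\La(-c_0|\xi|^2+C_0|y|^2)\big].
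\]
So, with $\La t$ as the time variable, $g_t$ itself satisfies the hypotheses of Lemma \ref{L43} for every $n$, with $y_0=1$, $\tilde Z=0$ and $\tilde E$ even. The same inequality gives the bound on $G_\ba$ stated after (\ref{K4}). We therefore have (\ref{J4}) with $t^{-(n+1)/2}$ in place of $\cE_n(t)$. The deduction of (\ref{H1}), (\ref{D1}) and (\ref{C1}) from (\ref{J4}) is unchanged.
\end{proof}

\section{Environments with Slow Convergence}

In this section we prove Theorem \ref{T5}. The first two examples are built from a centered stationary Gaussian process $X_t$ with continuous paths and covariance $r(t)\ge0$. Such a process is reversible. By the theorem of Kolmogorov and Rozanov \cite{kr}, its maximal correlation coefficient is the supremum of the correlations between finite linear combinations
\[
F=\sum_ic_iX_{-s_i},\qquad F'=\sum_ic_i'X_{t+s_i'},\qquad s_i,s_i'\ge0 .
\]
We write $\|F\|_0^2$ for the variance of $F$ computed with the covariance $e^{-|t|}$. The process $\psi_t=\sin X_t$ has mean zero, and
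\be\label{A6}
\langle\psi_0\psi_t\rangle=e^{-r(0)}\sinh r(t)\ge c\,r(t).
\ee
The doubling condition on $\varrho$ implies that $e^{-t/2}\le C\varrho(t)$ and $\varrho(1/s)\le C(1+st)^C\varrho(t)$.

\begin{proof}[Proof of Theorem \ref{T5}{\rm(a)}]
Choose times $t_j\ge2$ increasing to infinity, with $\varrho(t_{j+1})\le\varrho(t_j)/2$, and let
\[
r(t)=e^{-|t|}+\frac18\sum_j\varrho(t_j)\big(e^{-|t-t_j|}+e^{-|t+t_j|}\big).
\]
The Fourier transform of $r$ is at least half that of $e^{-|t|}$. So $r$ is a covariance, and $\var F\ge\|F\|_0^2/2$. The Ornstein--Uhlenbeck process has maximal correlation coefficient $e^{-t}$. Applying this to each term of $r$, we find that the coefficient of $X$ is at most
\[
2e^{-t}+2\sum_j\varrho(t_j)\min\{1,e^{t_j-t}\}\le C\varrho(t).
\]

Take $\ba(x,t)=(2+(-1)^{x_1}\psi_t)I_d$. This field is stationary, since $-X$ has the law of $X$. Let $A$ and $B$ be the Fourier transforms of $G(\cdot,t,\om)$ at $\xi\mathbf e_1$ and $(\xi+\pi)\mathbf e_1$. They equal $1$ at $t=0$, and they satisfy
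\[
A'=-4(1-\cos\xi)A+2i\psi_t\sin\xi\;B,\qquad B'=-4(1+\cos\xi)B-2i\psi_t\sin\xi\;A .
\]
Expanding to second order in $\xi$ and averaging, we obtain
\[
\frac12\,\frac{\pa^2g_t}{\pa\xi_1^2}(\pi\mathbf e_1)=2te^{-8t}+4\int_{0<s'<s<t}e^{-8(t-s+s')}\langle\psi_s\psi_{s'}\rangle\,ds'\,ds .
\]
By (\ref{A6}), this is at least $c\varrho(t)$ when $t=t_j$.

Suppose the bound in (a) were true. Then the lattice Fourier transform of $\na_1^k(G_\ba-G^{(n)})$ and its first two derivatives would be $o(\varrho(t))$. The symbol of $\na_1$ does not vanish at $\pi\mathbf e_1$. By Poisson summation, the transform of $G^{(n)}$ and its derivatives are exponentially small in $t$ at that point. We would get $\pa^2g_t/\pa\xi_1^2(\pi\mathbf e_1)=o(\varrho(t))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}{\rm(b)}]
Now let
\[
r(t)=e^{-|t|}+\int_0^1e^{-s|t|}\varrho(1/s)\,ds .
\]
Put $\Phi(s)=\sum_ic_ie^{-ss_i}$, and define $\tilde\Phi$ in the same way from $F'$. Then
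\[
\operatorname{cov}(F,F')=e^{-t}\Phi(1)\tilde\Phi(1)+\int_0^1e^{-st}\varrho(1/s)\Phi(s)\tilde\Phi(s)\,ds .
\]
The function $\Phi(s)/(1+s)$ is the Laplace transform of $u\mapsto\sum_ic_ie^{-(u-s_i)}1_{u>s_i}$, whose squared $L^2$ norm is $\|F\|_0^2/2\le\var F/2$. The Laplace transform is bounded on $L^2(0,\infty)$. Hence $\Phi(1)^2+\int_0^1\Phi^2\le C\var F$, and similarly for $\tilde\Phi$. So the maximal correlation coefficient of $X$ is at most
\[
Ce^{-t}+C\sup_{0<s\le1}e^{-st}\varrho(1/s)\le C\varrho(t).
\]

Take $\ba(x,t)=(2+\psi_t)I_d$, and put $S_t=\int_0^t(2+\psi_s)\,ds$. Then $g_t(\xi)=\langle e^{-S_t|e(\xi)|^2}\rangle$ and $\ah=2I_d$. By hypothesis $\int_0^\infty r(t)\,dt=\infty$, so (\ref{A6}) gives $\var S_t/t\ra\infty$. Since $\langle S_t\rangle=2t$ and $S_t\le3t$, Taylor's formula gives
\[
g_t(\xi)\ge e^{-2t|\xi|^2}+\tfrac12|e(\xi)|^4e^{-3t|\xi|^2}\var S_t,\qquad\xi\in\R^d .
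\]
Choose $f\ne0$ with $\hat f\ge0$. Then
\[
\langle u_\ve(0,\ve^{-2})\rangle-u_{\rm hom}(0,1)\ge c\,\ve^4\var S_{\ve^{-2}},
\]
which is not $O(\ve^2)$. So (\ref{C1}) fails for $\al=2$. Hence so does (\ref{D1}) with $k=0$, since it implies (\ref{C1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}{\rm(c)}]
Let $\Theta_t$ be the stationary diffusion on $\R/2\pi\Z$ with generator $\pa_\theta^2+\pa_\theta$. For small $\del>0$ take
\[
\ba(x,t)=\big(1+\del\cos(\pi x_1/2+\Theta_t)\big)I_d .
\]
Then $\rho(t)\le e^{-t}$. Solve (\ref{B1}) with initial data $e^{-i\xi x_1}$ and condition on $\Theta_t$. The Markov property gives $g_t(\xi\mathbf e_1)=(1,e^{-t\mathcal A}1)$ in $L^2$ of the circle, where $\mathcal A$ is tridiagonal in the basis $e^{il\theta}$, $l\in\Z$. With $\kappa(\xi)=2-2\cos\xi$, its diagonal entries are $l^2+il+\kappa(\xi-l\pi/2)$. The product of its entries in positions $(0,\pm1)$ and $(\pm1,0)$ is $\del^2\kappa(\xi)\kappa(\xi\mp\pi/2)/4$.

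At $\xi=\del=0$ the eigenvalue $0$ is simple, and the rest of the spectrum has real part at least $1$. Analytic perturbation theory \cite{ka} shows that for small complex $\xi$,
\[
g_t(\xi\mathbf e_1)=z(\xi)e^{-t\mathsf E(\xi)}+O(e^{-t/2}),
\]
with $z$ analytic, $z(0)=1$, and
\[
\mathsf E(\xi)=\kappa(\xi)-\frac{\del^2}4\kappa(\xi)\sum_\pm\frac{2\mp2\sin\xi}{3\pm i\mp2\sin\xi-\kappa(\xi)}+O(\del^3).
\]
The coefficient of $\xi^3$ is $i\del^2/50+O(\del^3)$, which is non-zero for small $\del$. The functions $E_t(\xi\mathbf e_1)$ in the proof of Lemma \ref{L42} converge to $\mathsf E(\xi)$ near $0$. So $E$ has a non-zero cubic part, and $H_1\ne0$ by Lemma \ref{L43}. Theorem \ref{T2} with $n=1$ now shows that $\sup_x|G_\ba-G_{\ah}|\ge ct^{-(d+1)/2}$ for large $t$.
\end{proof}

\end{document}
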